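\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Imag}{\operatorname{Im}}

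\title{The Arnold conjecture on non-compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a Galois cover of a closed symplectic manifold with amenable deck group. We prove the homological Arnold conjecture for $M$. If a Hamiltonian with bounded derivatives, not assumed periodic or bounded, has a uniformly nondegenerate time-one map, then the mean number of fixed points per fundamental domain is at least the sum of the $L^2$-Betti numbers of $M$, and similarly over every field. For bounded Hamiltonians we prove a local inequality, which also holds for residually finite deck groups and gives a fixed point in every ball of a fixed radius. The proof uses the quasidiagonality of amenable groups to embed compact pieces of $M$, multiplied by large balls, into closed symplectic manifolds.
\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

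Let $N$ be a closed symplectic manifold. The homological Arnold conjecture, now a theorem \cite{F,FO,LT,AB,BX}, says that a nondegenerate Hamiltonian diffeomorphism of $N$ has at least $\dim H_*(N;\F)$ fixed points for every field $\F$. This is usually far more than the Euler characteristic detects. On a non-compact manifold, fixed points can be pushed off to infinity, so any such statement needs uniformity. Uniform fixed point theory on manifolds of bounded geometry was studied by Weinberger \cite{W}. Kato, Kishimoto and Tsutaya \cite{KKT1} proved a Poincar\'e-Hopf theorem for bounded vector fields on a Galois cover of a closed manifold. They deduced that a tame diffeomorphism $C^1$ close to the identity has infinitely many fixed points if the deck group is amenable and the base has non-zero Euler characteristic. They later proved Morse inequalities in the same setting \cite{KKT2}. We ask whether the Arnold conjecture holds on such a cover, for maps that need not be close to the identity and need not commute with any deck transformation.

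Let $(M,\omega)$ be a connected symplectic manifold with a free, properly discontinuous and cocompact symplectic action of a group $G$, and put $N=M/G$. We give $M$ the metric defined by the lift of a compatible almost complex structure on $N$, and $TM$ the Sasaki metric. We say that a smooth function $H\colon[0,1]\times M\to\R$ has \emph{bounded derivatives} if $\sup_{t,x}|\nabla^jH_t(x)|<\infty$ for each $j\ge1$. This is a condition on the Hamiltonian vector field, and $H$ itself may be unbounded. Let $\varphi_H$ denote the time-one map. We call a diffeomorphism $\varphi$ of $M$ \emph{uniformly nondegenerate} if there is $\eta>0$ such that
\[
  d(\xi,d\varphi(\xi))\ge\eta\quad\text{for every unit vector }\xi\in TM.
\]
On a closed manifold this is ordinary nondegeneracy. Triangulate $N$, choose one lift of each open simplex, and let $D\subset M$ be the union of these lifts. We record the fixed points of $\varphi$ by the function
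\[
  \fix(\varphi)(g)=\sharp(\Fix(\varphi)\cap gD)\qquad(g\in G).
\]
As in \cite{KKT1}, $G$ acts on $\ell^\infty(G)$ by right translation, and invariant means refer to this action. If $G$ is amenable, we fix a F\o lner sequence $F_i\subset G$ for right translation and put
\[
  b(M;\F)=\limsup_{i\to\infty}\frac{\dim H_*(F_i\overline{D};\F)}{\sharp F_i}.
\]
By Dodziuk and Mathai \cite{DM}, $b(M;\Q)$ is the sum of the $L^2$-Betti numbers $b_j^{(2)}$ of the cover $M\to N$. In particular $b(M;\F)\ge b(M;\Q)\ge|\chi(N)|$. Our main result is the following.

\begin{theorem}
  \label{Arnold}
  Suppose that $G$ is amenable, that $H$ has bounded derivatives, and that $\varphi_H$ is uniformly nondegenerate. Then $\fix(\varphi_H)\in\ell^\infty(G)$, and
  \[
    \mu(\fix(\varphi_H))\ge b(M;\F)
  \]
  for every invariant mean $\mu$ and every field $\F$.
\end{theorem}

No assumption is made on the closed symplectic manifold $N$. Every cluster point of the averages over $F_i$ is an invariant mean, so the theorem gives
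\[
  \liminf_{i\to\infty}\frac{\sharp(\Fix(\varphi_H)\cap F_iD)}{\sharp F_i}\ge\sum_jb_j^{(2)}.
\]
For bounded Hamiltonians we will prove a finer statement, which also covers many non-amenable groups. Let $B_R(Y)$ denote the open $R$-neighborhood of $Y$.

\begin{theorem}
  \label{local}
  Suppose that $G$ is amenable or residually finite, that $H$ is bounded and has bounded derivatives, and that $\varphi_H$ is uniformly nondegenerate. Then there is $R>0$ such that
  \[
    \sharp(\Fix(\varphi_H)\cap B_R(Y))\ge\rank\big(H_*(Y;\F)\to H_*(B_R(Y);\F)\big)
  \]
  for every compact set $Y\subset M$ and every field $\F$. In particular, every ball of radius $R$ contains a fixed point.
\end{theorem}

Recall from \cite{KKT1} that a diffeomorphism is \emph{tame} if, for some $\delta>0$, the $\delta$-balls about its fixed points are disjoint and its displacement is bounded away from zero outside them. The two theorems have the following consequence, in which no nondegeneracy is assumed.

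\begin{corollary}[{cf.\ \cite[Corollary 1.3]{KKT1}}]
  \label{tame}
  Let $M$ be non-compact and let $H$ have bounded derivatives. Suppose that
  \begin{enumerate}
    \item $G$ is amenable and $b(M;\F)\ne0$ for some field $\F$, or
    \item $G$ is amenable or residually finite, and $H$ is bounded.
  \end{enumerate}
  Then $\inf_{x\notin Y}d(x,\varphi_H(x))=0$ for every compact set $Y$. Hence $\varphi_H$ has infinitely many fixed points if it is tame.
\end{corollary}

\begin{example}
  Let $N$ be the Jacobian of a curve of genus $3$, blown up along the curve and at two further points, and let $M$ be its universal cover. Then $G=\Z^6$ and $\chi(N)=0$, so the Poincar\'e-Hopf theorem gives nothing. The blow-up formula gives $(b_2^{(2)},b_3^{(2)},b_4^{(2)})=(2,4,2)$. Thus Theorem \ref{Arnold} yields at least $8$ fixed points per fundamental domain on average.
\end{example}

\begin{example}
  Let $M$ be Jacob's ladder, the infinite cyclic cover of the surface of genus $2$ dual to a non-separating curve. Then $b(M;\Q)=2$. Equality in Theorem \ref{Arnold} is attained by a small multiple of the lift of a circle-valued Morse function with two critical points. The function $\arctan x$ on $\R^2$ shows that Theorem \ref{local} needs uniform nondegeneracy. A Busemann function on the hyperbolic plane has bounded derivatives, and its time-one map moves all points by the same positive distance, although $b_1^{(2)}\ne0$. So boundedness cannot be dropped in Theorem \ref{local}, nor amenability in Corollary \ref{tame}(1).
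\end{example}

The proof has three steps. We first fold an unbounded Hamiltonian into a bounded one, whose time-one map is alternately $\varphi_H$ and $\varphi_H^{-1}$ on thick slabs. This reduces Theorem \ref{Arnold} to Theorem \ref{local}. We then move the problem to a closed manifold. Finite covers of $N$ do not suffice for a general amenable group, and we use the following substitute, where $B^{2k}(R)\subset\C^k$ is the open ball of radius $R$.

\begin{theorem}
  \label{embedding}
  Suppose that $G$ is amenable or residually finite. For every relatively compact open set $U\subset M$ and every $R>0$, there are $k\ge1$ and a closed symplectic manifold which contains $U\times B^{2k}(R)$ as an open symplectic submanifold.
\end{theorem}

This rests on the theorem of Tikuisis, White and Winter \cite{TWW} that amenable groups are quasidiagonal. Finally, we show that the Floer cylinders of bounded area in the closed manifold travel a bounded distance, independently of $U$ and $k$. We take Floer theory on closed manifolds from Bai and Xu \cite{BX}, in the form stated in Theorem \ref{PSS}.

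We mention the closest earlier work and the ideas that we borrow. When the Hamiltonian vector field is $G$-invariant, the problem descends to $N$. For abelian $G$, inequalities of this kind are then due to L\^e and Ono \cite{LO,O}, and Floer complexes of covers were used by Ono and Pajitnov \cite{OP}. Pelayo and Rezakhanlou \cite{PR} studied stationary random Hamiltonians on $\R^{2n}$. Our Lemma \ref{perturbation} follows Donaldson's scheme of quantitative transversality \cite{Do}, and Lemma \ref{normal form} is a bounded version of the deformation lemma in \cite{LO}. Almost flat bundles were derived from quasidiagonality by Dadarlat \cite{Da}, and were used to build symplectic fibrations by Polterovich \cite{P}. Diameter estimates for Floer cylinders in open manifolds were developed by Groman \cite{G}. As in Filippenko and Wehrheim \cite{FW}, we use only a factorization through the space spanned by the periodic orbits, and not the Floer differential.

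In Theorem \ref{local}, the hypothesis on $G$ enters only through Theorem \ref{embedding}. We expect that no group is needed at all, but we do not prove this.

\begin{conjecture}
  Theorem \ref{local} holds for every symplectic manifold with a compatible almost complex structure that is complete and has bounded geometry.
\end{conjecture}

Throughout, $\dim M=2n$, and the Hamiltonian vector field is defined by $\omega(X_{H_t},\cdot)=dH_t$. The letter $C$ denotes a constant which may change from line to line.

\section{Uniformly nondegenerate Hamiltonians}\label{Hamiltonians}

In this section, we modify a Hamiltonian in two ways: we make it uniformly nondegenerate, and we make it bounded. The group $G$ is arbitrary here. We put
\[
  \|H\|=\max_{1\le j\le3}\sup_{t,x}|\nabla^jH_t(x)|,\qquad
  \reg_\varphi(x)=\min_{\xi\in T_xM,\ |\xi|=1}d(\xi,d\varphi(\xi)).
\]
Note that $\|H\|$ does not involve the values of $H$. Orbits of $H$ over $[0,1]$ have length at most $\|H\|$, and the first two derivatives of the flow and of its inverse are bounded in terms of $\|H\|$. Clearly $\reg_\varphi(x)\ge d(x,\varphi(x))$.

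We fix Darboux balls $U_1,\ldots,U_m\subset N$, together with smaller concentric balls $V_i\Subset U_i$ that cover $N$, and use their lifts as charts of $M$. Let $\sigma(A)$ denote the least singular value of a matrix $A$. If $x$ and $\varphi(x)$ lie in a fixed compact part of a chart, then
\begin{equation}
  \label{chart}
  C^{-1}\reg_\varphi(x)\le|x-\varphi(x)|+\sigma(1-d\varphi_x)\le C\reg_\varphi(x),
\end{equation}
where $C$ depends only on $M$ and a bound for $|d\varphi|$.

\begin{lemma}
  \label{structure}
  Suppose that $\|H\|\le L$, and that $\varphi=\varphi_H$ satisfies $\reg_\varphi\ge\eta>0$ on $M$. There are $r,C>0$, depending only on $M,L,\eta$, such that
  \begin{enumerate}
    \item distinct fixed points are at distance at least $r$, and $\fix(\varphi)\le C$;
    \item if $d(x,\varphi(x))\le r$, then $d(x,\Fix(\varphi))\le C\,d(x,\varphi(x))$.
  \end{enumerate}
\end{lemma}

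\begin{proof}
  If $d(x,\varphi(x))$ is small compared with $\eta$, then $\sigma(1-d\varphi_x)\ge\eta/C$ by \eqref{chart}. The map $y\mapsto y-\varphi(y)$ has bounded second derivatives near $x$. By the inverse function theorem, it maps a ball of uniform radius about $x$ diffeomorphically onto a set containing a ball of uniform radius about $x-\varphi(x)$, with uniformly Lipschitz inverse. This gives the separation and (2). The bound on $\fix(\varphi)$ follows because $\overline D$ is compact.
\end{proof}

\begin{lemma}
  \label{perturbation}
  Given $L,\eta>0$, there are $L',\eta',c>0$ with the following property. Suppose that $H$ has bounded derivatives, that $\|H\|\le L$, and that $\reg_{\varphi_H}\ge\eta$ outside a set $S\subset M$. Then there is $H'$ with bounded derivatives such that
  \[
    \|H'\|\le L',\qquad\reg_{\varphi_{H'}}\ge\eta'\text{ on }M,\qquad\varphi_{H'}=\varphi_H\text{ outside }B_c(S).
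  \]
  If $H$ is bounded, so is $H'$.
\end{lemma}

\begin{proof}
  For $w\in\R^{2n}$, take the linear function on $U_i$ with Hamiltonian vector field $w$, multiply it by a fixed cut-off function equal to $1$ near $\overline V_i$, and let $\psi_w$ be the time-one map. For small $w$, we have $\psi_w(x)=x+w$ near $\overline V_i$.

  Put $\varphi_0=\varphi_H$ and $\eta_0=\eta$. We construct $\varphi_i$, and $\eta_i>0$ depending only on $M,L,\eta$, such that $\reg_{\varphi_i}\ge\eta_i$ outside $S$ and on all lifts of $V_1,\ldots,V_i$ that meet $S$. We take $\varphi_i=\varphi_{i-1}\circ\psi$. Here $\psi$ equals some $\psi_w$ with $|w|\le\delta$ on each lift of $U_i$ whose smaller ball meets $S$, and is the identity elsewhere. The vector $w$ depends on the lift. We fix $\delta\le 1$ so small that $|\reg_{\varphi_i}-\reg_{\varphi_{i-1}}|\le\eta_{i-1}/2$ for all such choices, and that the $4\delta$-neighborhood of $V_i$ is relatively compact in $U_i$.

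  Let $V$ be a lift of $V_i$ which meets $S$. Put $\Delta(y)=y-\varphi_{i-1}(y)$ whenever both points lie in its chart. For small $\tau\le\delta$, let $\Sigma$ be the set of $y$ within $\delta$ of $V$ at which $\Delta$ is defined, $|\Delta(y)|\le2\delta$ and $\sigma(d\Delta_y)\le\tau$. We cover $\Sigma$ by at most $C\tau^{-2n}$ balls of radius $\tau$ centered in $\Sigma$. By Taylor's formula, $\Delta$ maps each of them into a box with one side $C\tau^2$ and the other sides $C\tau$. Hence the $\tau^2$-neighborhood of $\Delta(\Sigma)$ has volume at most $C\tau$. We fix $\tau$ so that $C\tau$ is less than the volume of a $\delta$-ball, and choose $w$ outside this neighborhood with $|w|\le\delta$.

  Let $x\in V$ and $y=x+w$. If $\Delta(y)$ is undefined, then $\varphi_i(x)$ is at a definite distance from $x$. Otherwise
  \[
    x-\varphi_i(x)=\Delta(y)-w,\qquad 1-(d\varphi_i)_x=d\Delta_y.
  \]
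  So either $|x-\varphi_i(x)|\ge\tau^2$ or $\sigma(1-(d\varphi_i)_x)\ge\tau$. By \eqref{chart}, we get $\reg_{\varphi_i}\ge\tau^2/C$ on $V$, which completes the induction. The map $\varphi_m$ is generated by a concatenation $H'$ of $H$ with $m$ bounded Hamiltonians whose derivatives are uniformly bounded. This $H'$ has the required properties.
\end{proof}

Next, we separate off the unbounded part of a Hamiltonian.

\begin{lemma}
  \label{normal form}
  Let $H$ have bounded derivatives, and put $\overline H=\int_0^1H_t\,dt$. Then $\varphi_H$ is generated by $\overline H+Z_t$ for some bounded $Z$ with bounded derivatives.
\end{lemma}

\begin{proof}
  Put $A_t=\int_0^t(H_s-\overline H)\,ds$. Let $s\mapsto\psi_t^s$ be the flow of the autonomous Hamiltonian $A_t$. Since $A_0=A_1=0$, the path $t\mapsto\psi_t^1$ is a loop based at the identity. It is generated by
  \[
    \Theta_t=\int_0^1(H_t-\overline H)\circ(\psi_t^s)^{-1}\,ds.
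  \]
  Hence $\varphi_H$ is also generated by $(H_t-\Theta_t)\circ\psi_t^1$, which has bounded derivatives. The maps $\psi_t^s$ move points by a bounded distance, and $H_t$ and $\overline H$ are uniformly Lipschitz. Therefore $\Theta_t-(H_t-\overline H)$ is bounded, and so is $Z_t=(H_t-\Theta_t)\circ\psi_t^1-\overline H$.
\end{proof}

\begin{proposition}
  \label{folding}
  Suppose that $H$ has bounded derivatives and that $\varphi_H$ is uniformly nondegenerate. For every mean $\mu$ on $G$ and every $\epsilon>0$, there is a bounded $H'$ with bounded derivatives such that $\varphi_{H'}$ is uniformly nondegenerate and
  \[
    \mu(\fix(\varphi_{H'}))\le\mu(\fix(\varphi_H))+\epsilon.
  \]
\end{proposition}

\begin{proof}
  Put $\varphi=\varphi_H$. By Lemma \ref{normal form}, we may assume $H_t=\overline H+Z_t$. The inverse $\varphi^{-1}$ is generated by $-\overline H-Z_{1-t}$. It is uniformly nondegenerate too, because $d\varphi^{-1}$ changes lengths by a bounded factor and the corresponding rescalings of $TM$ are uniformly bi-Lipschitz.

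  For $p\ge4$, let $q$ be the convolution of $s\mapsto\dist(s,2p\Z)$ with a fixed even bump function of integral $1$ supported in $[-1,1]$. Then $q$ is bounded, and $q'=\pm1$ outside the $1$-neighborhood of $p\Z$. The derivatives of $q$ are bounded independently of $p$. For $a\in\R$, we define
  \[
    H_t^{p,a}=q(\overline H-a)+\frac{1+q'(\overline H-a)}{2}Z_t-\frac{1-q'(\overline H-a)}{2}Z_{1-t}.
  \]
  This is a bounded Hamiltonian with bounded derivatives, and $\|H^{p,a}\|\le L$ for some $L$ independent of $p$ and $a$. Outside the set $\{\dist(\overline H-a,p\Z)\le1\}$, it locally differs by a constant from $\overline H+Z_t$ or from $-\overline H-Z_{1-t}$. Along its orbits, $\overline H$ varies by at most $L\sup|d\overline H|$. Hence its time-one map locally equals $\varphi$ or $\varphi^{-1}$ outside
  \[
    S=\{x\in M\mid\dist(\overline H(x)-a,p\Z)\le1+L\sup|d\overline H|\}.
  \]

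  We apply Lemma \ref{perturbation} to $H^{p,a}$ and $S$, and get a bounded Hamiltonian $H'$. Outside $B_c(S)$, the maps $\varphi_{H'}$ and $\varphi$ have the same fixed points. By Lemma \ref{structure}, $\fix(\varphi_{H'})\le C_1$. Fix $x_0\in D$. If $gD$ meets $B_c(S)$, then $g$ belongs to
  \[
    T_a=\{g\in G\mid\dist(\overline H(gx_0)-a,p\Z)\le C_2\}.
  \]
  Here $c$, $C_1$ and $C_2\ge2$ are independent of $p$ and $a$. Thus
  \[
    \fix(\varphi_{H'})\le\fix(\varphi)+C_1\mathbf{1}_{T_a}.
  \]
  Choose an integer $l\ge C_1/\epsilon$ and put $p=3C_2l$. The sets $T_a$ for $a=3C_2j$, $j=1,\ldots,l$, are disjoint. So one of them satisfies $\mu(\mathbf{1}_{T_a})\le1/l$, and the corresponding $H'$ is as required.
\end{proof}

\section{Embeddings into closed symplectic manifolds}\label{Embeddings}

In this section, we prove Theorem \ref{embedding}. The closed manifold will be a projective bundle over $N$, and different sheets of $U$ will be separated in the fiber direction. We begin with the property of $G$ that we need.

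\begin{lemma}
  \label{quasidiagonal}
  Let $G$ be a countable group which is amenable or residually finite. For every finite set $S\subset G$ and every $\epsilon>0$, there are a unitary representation $\lambda$ of $G$ on a Hilbert space $\mathcal H$, an orthogonal projection $P$ of finite rank, and a unit vector $e\in P\mathcal H$ such that
  \[
    \|\lambda(g)P-P\lambda(g)\|\le\epsilon,\qquad|\langle\lambda(g)e,e\rangle|\le\epsilon\qquad(1\ne g\in S).
  \]
\end{lemma}

\begin{proof}
  If $G$ is residually finite, take the regular representation of a finite quotient in which the non-trivial elements of $S$ survive, with $P=1$ and $e$ a standard basis vector.

  If $G$ is amenable, then $C_r^*(G)$ is quasidiagonal \cite[Corollary C]{TWW}. Let $\lambda$ be the sum of countably many copies of the regular representation. It is faithful on $C^*_r(G)$, and its image contains no non-zero compact operator. By Voiculescu's theorem \cite[Theorem 7.2.5]{BO}, there are then finite rank projections $P_i$ which converge strongly to $1$ and satisfy $\|\lambda(g)P_i-P_i\lambda(g)\|\to0$ for all $g$. Take $P=P_i$ for large $i$, and let $e$ be the normalization of $P_ie_0$, where $e_0$ is a standard basis vector.
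\end{proof}

\begin{proof}[Proof of Theorem \ref{embedding}]
  Let $U'$ be a relatively compact open set containing $B_1(U)$ and $\overline D$, and put $R'=R+1$. Choose a compactly supported smooth function $\chi\ge0$ on $M$ with $\sum_g\chi(g^{-1}x)=1$. Let $S$ be the finite set of all $g$ such that $U'$ meets $gU'$ or $g\operatorname{supp}(\chi)$. The group $G$ is finitely generated, so we can apply Lemma \ref{quasidiagonal} to $S$ and a small $\epsilon$. Let $k$ be the rank of $P$. We use operator norms throughout. The constants $C$ below depend on $M,U',\chi,R$, but not on $\epsilon$ or $k$.

  \emph{The closed manifold.} The self-adjoint operators
  \[
    A(x)=\sum_{g\in G}\chi(g^{-1}x)\,\lambda(g)P\lambda(g)^{-1}
  \]
  satisfy $A(gx)=\lambda(g)A(x)\lambda(g)^{-1}$. On $U'$ we have
  \[
    A(x)-P=\sum_{g\in S}\chi(g^{-1}x)\big(\lambda(g)P\lambda(g)^{-1}-P\big),
  \]
  so $\|A-P\|\le\epsilon$ and $\|dA\|\le C\epsilon$ there. By equivariance, the spectrum of $A(x)$ lies within $\epsilon$ of $\{0,1\}$ for all $x\in M$. Let $Q(x)$ be the spectral projection for the part near $1$. The Riesz integral shows that $Q$ is smooth and equivariant, that $\|Q-P\|\le C\epsilon$ on $U'$, and that $\|dQ\|\le C\epsilon$ on $M$. In particular $Q$ has rank $k$, and
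  \[
    \mathcal E=\{(x,z)\in M\times\mathcal H\mid Q(x)z=z\}/G
  \]
  is a Hermitian vector bundle over $N$.

  Let $\omega_{\mathcal H}=\Imag\langle\cdot,\cdot\rangle$. The closed form $\omega+\omega_{\mathcal H}$ is $G$-invariant, and so defines a closed form $\Omega$ on $\mathcal E$. A tangent vector at $(x,z)$ is $(\xi,dQ(\xi)z+\zeta)$ with $\xi\in T_xM$ and $\zeta\in Q(x)\mathcal H$. Since $Q\,dQ\,Q=0$, the vector $dQ(\xi)z$ is orthogonal to $Q(x)\mathcal H$. Hence the value of $\Omega$ on two tangent vectors is
  \[
    \omega(\xi,\xi')+\omega_{\mathcal H}(dQ(\xi)z,dQ(\xi')z)+\omega_{\mathcal H}(\zeta,\zeta').
  \]
  For small $\epsilon$, this is nondegenerate on $\{|z|<5R'\}$. Scalar multiplication is a Hamiltonian circle action with moment map $\pm|z|^2/2$, and it is free on the compact level $|z|=4R'$. The symplectic cut \cite{L} at this level is a closed symplectic manifold $X$ which contains $(\{|z|<4R'\},\Omega)$ as an open subset.

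  \emph{The embedding.} Identify $P\mathcal H$ with $\C^k$. For $x\in U'$, the operator
  \[
    u(x)=Q(x)P\,(PQ(x)P)^{-1/2}\colon\C^k\to Q(x)\mathcal H
  \]
  is unitary, and $\|u-P\|\le C\epsilon$ and $\|du\|\le C\epsilon$. We define a local diffeomorphism
  \[
    j\colon U'\times B^{2k}(R')\to\{|z|<4R'\},\qquad j(x,w)=[x,\,u(x)(2R'e+w)].
  \]
  Suppose that $j(x,w)=j(x',w')$. Then $x'=gx$ for some $g\in S$, and
  \[
    u(x')(2R'e+w')=\lambda(g)u(x)(2R'e+w).
  \]
  This gives $2R'|e-\lambda(g)e|\le2R'+C\epsilon$. If $g\ne1$, the left side is at least $2R'\sqrt{2-2\epsilon}$, which is impossible for small $\epsilon$. Thus $g=1$, and $j$ is injective.

  Let $\Omega_0$ be the product form on $U'\times B^{2k}(R')$, and put $\zeta=2R'e+w$. Since $\omega_{\mathcal H}$ is the differential of $\frac12\Imag\langle z,dz\rangle$ and $u$ is unitary, we have
  \[
    j^*\Omega=\Omega_0+d\alpha,\qquad\alpha=\tfrac12\Imag\langle u\zeta,(du)\zeta\rangle.
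  \]
  The bound on $du$ gives $|\alpha|\le C\epsilon$. Evaluating $j^*\Omega-\Omega_0$ directly, it also gives $|d\alpha|\le C\epsilon$. Hence the forms $\Omega_t=\Omega_0+t\,d\alpha$ are symplectic, and the vector fields $v_t$ defined by $\Omega_t(v_t,\cdot)=-\alpha$ have length at most $C\epsilon$. For small $\epsilon$, their flow $\psi_t$ is defined on $U\times B^{2k}(R)$ for $0\le t\le1$. By Moser's argument, $\psi_1^*\Omega_1=\Omega_0$. Therefore $j\circ\psi_1$ is the required embedding.
\end{proof}

\section{Confinement of Floer cylinders}\label{Confinement}

In this section, we recall the input from Floer theory, and bound the distance traveled by the curves that it counts.

Let $(X,\Omega)$ be a closed symplectic manifold with a compatible almost complex structure $J$ and a $1$-periodic Hamiltonian $K$. We also fix a Morse function on $X$, with a Morse-Smale metric that is Euclidean in Morse charts. A \emph{configuration} from a critical point $a$ to a critical point $a'$ consists of the following data.
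\begin{itemize}
  \item A finite energy solution $u\colon\R\times S^1\to X$ of
  \[
    \partial_su+J(\partial_tu-\beta(s)X_{K_t}(u))=0.
  \]
  Here $\beta\colon\R\to[0,1]$ is zero before an interval $I_1$, non-decreasing on $I_1$, equal to $1$ between $I_1$ and a later interval $I_2$, non-increasing on $I_2$, and zero afterwards. The intervals $I_1,I_2$ have length $1$. The middle part may be empty. It may also be infinitely long, in which case $u$ breaks there along finitely many $1$-periodic orbits of $K$.
  \item Trees of $J$-holomorphic spheres attached to $u$. Two of them, possibly trivial, join a point $p_0$ to $u(-\infty)$, and $u(+\infty)$ to a point $p_1$.
  \item Descending gradient trajectories, possibly broken, from $a$ to $p_0$ and from $p_1$ to $a'$.
\end{itemize}
The \emph{area} of a configuration is the total integral of $\Omega$. Its \emph{energy} $E$ is the sum of $\iint|\partial_su|^2$ and the areas of the spheres. Since $|\partial_su|^2=\Omega(\partial_su,\partial_tu)+\beta\,dK_t(\partial_su)$, integration by parts gives
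\begin{equation}
  \label{energy}
  E=\text{area}-\iint\beta'(s)K_t(u(s,t))\,ds\,dt.
\end{equation}

Let $\Lambda$ be the Novikov field of series $\sum c_iT^{\lambda_i}$ with $c_i\in\F$ and real $\lambda_i\to\infty$. We write $O(T^{>0})$ for an expression in which all exponents are positive.

\begin{theorem}[Bai and Xu \cite{BX}]
  \label{PSS}
  After an arbitrarily $C^\infty$ small perturbation of $(\Omega,J,K)$, the following holds. Let $(\mathcal C,\partial)$ be the Morse complex tensored with $\Lambda$, and let $\mathcal V$ be the $\Lambda$-vector space with basis the contractible $1$-periodic orbits of $K$. There are $\Lambda$-linear maps $\Phi\colon\mathcal C\to\mathcal V$, $\Psi\colon\mathcal V\to\mathcal C$ and $h\colon\mathcal C\to\mathcal C$ such that
  \[
    \Psi\Phi=\id+\partial h+h\partial+O(T^{>0}).
  \]
  Moreover:
  \begin{enumerate}
    \item if $T^\lambda a'$ occurs in $h(a)$, then there is a configuration of area $\lambda$ from $a$ to $a'$;
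    \item if $T^\lambda y$ occurs in $\Phi(a)$ and $T^{\lambda'}a'$ occurs in $\Psi(y)$, then there is a configuration of area $\lambda+\lambda'$ from $a$ to $a'$ which breaks along $y$.
  \end{enumerate}
\end{theorem}

The maps $\Phi,\Psi$ are those of Piunikhin, Salamon and Schwarz \cite{PSS}. They are constructed over $\Z$ for all closed symplectic manifolds in \cite[Theorems B and C]{BX}, and the homotopy $h$ is constructed in \cite[Section 4]{BX}; see also \cite{BX2}. The perturbation makes $K$ nondegenerate, and makes $[\Omega]$ and the actions rational, as in the proof of \cite[Theorem A]{BX}. Properties (1) and (2) come from the construction. Each coefficient is a count attached to a compactified moduli space, and it is zero when that space is empty.

We now set up the local model. Let $H$ satisfy the hypotheses of Theorem \ref{local}. After reparametrizing time, we may assume that $H_t=0$ near $t=0,1$. We fix a Morse function on $N$ with a metric as above, and let $f$ be its lift to $M$. Since $N$ is closed, all broken gradient trajectories of $f$ have length at most some constant $c_f$. We give $\widehat M=M\times\C^k$ the product symplectic form, almost complex structure and metrics. For $0<\theta\le1$, we put
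\[
  \widehat f(x,w)=f(x)+|w|^2,\qquad\widehat H_t(x,w)=H_t(x)-\theta\big(\sqrt{1+|w|^2}-1\big).
\]
The critical points of $\widehat f$ are $\widehat a=(a,0)$, where $a$ is a critical point of $f$. Let $\widehat\varphi_t$ be the flow of $\widehat H$. The map $\widehat\varphi_1$ rotates $w$ by the angle $\theta/\sqrt{1+|w|^2}$, and so moves $w$ by at least $\frac\theta3\min(|w|,1)$. Thus its fixed points are the points $(x,0)$ with $x\in\Fix(\varphi_H)$, and they are nondegenerate. The separation in Lemma \ref{structure}(1) and the estimate in Lemma \ref{structure}(2) hold for $\widehat\varphi_1$, with constants independent of $k$. Also $|X_{\widehat H}|\le\|H\|+1$, and the maps $\widehat\varphi_t^{\pm1}$ are $L$-Lipschitz for some $L\ge1$ independent of $k$. We put $\ell=\|H\|+5$.

\begin{definition}
  The data on $X$ are \emph{standard to radius $R$ at $a$} if the following hold. The manifold $X$ contains $W=B_{R+\ell}(\widehat a)\subset\widehat M$ as an open subset, on which $\Omega,J,K$ and the Morse data are those of $\widehat M$. Moreover, on all of $X$,
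  \[
    -\sup|H|-\theta(R+\ell+1)\le K\le\sup|H|.
  \]
\end{definition}

\begin{proposition}
  \label{confinement}
  There are $\theta$ and $R_0$, depending only on $M,f,H$, with the following property for every $k$. Suppose that the data on $X$ are standard to radius $R_0$ at $a$, and that $(\Omega,J,K)$ is then perturbed sufficiently slightly. Then every configuration of area at most $0$ from $\widehat a$ ends in $B_{R_0}(\widehat a)$, and breaks only along orbits contained in $B_{R_0}(\widehat a)$.
\end{proposition}

\begin{proof}
  We choose $\theta$ in Step 3 and $R_0>c_f$ at the end. No constant before then depends on $R_0$, $k$ or $X$. Let $\rho=\min(d(\cdot,\widehat a),R_0)$ on $W$, and extend it by $R_0$ to $X$. We measure vectors on $X$ by $\Omega(\cdot,J\cdot)$. We take the perturbation so small that on $W$ this norm is within a factor $2$ of the product norm, and that
  \begin{equation}
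    \label{K bound}
    -C_0-\theta\rho\le K\le C_0\quad\text{on }X,\qquad C_0=\sup|H|+\ell+2.
  \end{equation}
  Consider a configuration as in the statement, with energy $E$. We put
  \[
    e(s)=\int_{S^1}|\partial_su(s,t)|^2\,dt,\qquad\overline\rho(s)=\int_{S^1}\rho(u(s,t))\,dt.
  \]
  Then $\int e\le E$ and $|\overline\rho\,'|\le2\sqrt e$.

  \emph{Step 1: holomorphic curves.} Let $v\colon\Sigma\to X$ be $J$-holomorphic of area at most $E$, where $\Sigma$ is a disk or a tree of spheres. We claim that
  \begin{equation}
    \label{monotonicity}
    \osc_\Sigma(\rho\circ v)\le\osc_{\partial\Sigma}(\rho\circ v)+C_1(1+E),
  \end{equation}
  where $C_1$ depends only on $M$. For some $r_0\le1$ depending only on $M$, every ball of radius $r_0$ in $\widehat M$ is $2$-bi-Lipschitz to a Euclidean ball. By coning, a loop in such a ball bounds a disk of area at most a universal constant times its squared length. The monotonicity lemma \cite[Proposition 4.3.1]{S} therefore holds with a constant independent of $k$. That is, if $v$ is non-constant and passes through $p\in B_{R_0}(\widehat a)$, and $v(\partial\Sigma)$ misses $B_{r_0}(p)$, then $v$ has area at least $c>0$ in $B_{r_0}(p)$.

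  The values of $\rho\circ v$ form an interval. Choose values below $R_0$ that are $2r_0$ apart and at distance at least $r_0$ from the boundary values. They give disjoint balls as above, so there are at most $E/c$ of them. This proves \eqref{monotonicity}.

  \emph{Step 2: the two ends.} The trajectory from $\widehat a$ to $p_0$ lies in $M\times0$, so $\rho(p_0)\le c_f$. The unit interval preceding $I_1$ contains a point $s_0$ with $e(s_0)\le E$. There $u$ is holomorphic, so the loop $u(s_0,\cdot)$ has length at most $\sqrt E$. We apply \eqref{monotonicity} to the tree from $p_0$ to $u(-\infty)$ and to the disk $u|_{s\le s_0}$, and then integrate $|\overline\rho\,'|\le2\sqrt e$ from $s_0$. We get
  \begin{equation}
    \label{entry}
    \overline\rho(s)\le C_2(1+E)\qquad(s\in I_1),
  \end{equation}
  where $C_2\ge1$ depends only on $M$ and $f$. Let $s_2$ be the left end of $I_2$. The same argument at the other end gives
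  \begin{equation}
    \label{exit}
    \rho(p_1)\le\overline\rho(s_2)+C_2(1+E).
  \end{equation}

  \emph{Step 3: the energy.} In \eqref{energy}, we use the lower bound in \eqref{K bound} on $I_1$ and the upper bound on $I_2$. Since the area is at most $0$, the estimate \eqref{entry} gives
  \[
    E\le2C_0+\theta C_2(1+E).
  \]
  We put $\theta=1/(2C_2)$, and obtain $E\le E_0=4C_0+1$.

  \emph{Step 4: the middle part.} Let $y$ range over the fixed points of $\widehat\varphi_1$. Choose $\delta\le1/4$ such that for each $t$ the points $\widehat\varphi_t(y)$ are more than $4\delta$ apart. Let $\kappa\colon\R\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. We flatten $\rho$ near the orbits by putting
  \[
    \rho_t(p)=\rho(p)+\sum_y\kappa\big(d(p,\widehat\varphi_t(y))/\delta\big)\big(\rho(\widehat\varphi_t(y))-\rho(p)\big).
  \]
  This function is $3$-Lipschitz for the product metric, and $|\rho_t-\rho|\le1/2$. It is constant on each ball $B_\delta(\widehat\varphi_t(y))$. It equals $R_0$ outside $B_{R_0+1/2}(\widehat a)$, so it extends by $R_0$ to $X$.

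  We claim that there is $\epsilon>0$ with the following property. If a loop $\gamma$ in $X$ satisfies $\int|\dot\gamma-X_{K_t}(\gamma)|^2\,dt\le\epsilon^2$, then $\rho_t$ is constant near $\gamma(t)$ for every $t$. This is clear if $\gamma$ misses $B_{R_0+1}(\widehat a)$. Otherwise, take $\epsilon\le1/3$ and the perturbation so small that $X_K$ is within $\epsilon$ of $X_{\widehat H}$ on $W$. Then $\gamma$ has length at most $\|H\|+2$ in the product metric and stays in $W$, and $\int|\dot\gamma-X_{\widehat H}(\gamma)|\,dt\le3\epsilon$. So the path $t\mapsto\widehat\varphi_t^{-1}(\gamma(t))$ has length at most $3L\epsilon$. It joins $\gamma(0)$ to $\widehat\varphi_1^{-1}(\gamma(0))$, whence
  \[
    d(\gamma(0),\widehat\varphi_1(\gamma(0)))\le3L^2\epsilon.
  \]
  By Lemma \ref{structure}(2) for $\widehat\varphi_1$, the point $\gamma(0)$ is within $C\epsilon$ of a fixed point $y$. Hence $d(\gamma(t),\widehat\varphi_t(y))\le C\epsilon$ for all $t$. This is less than $\delta$ for small $\epsilon$, which proves the claim.

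  On the middle part, put $\nu(s)=\int_{S^1}\rho_t(u(s,t))\,dt$. Here $\beta=1$, so $|\partial_su|=|\partial_tu-X_{K_t}(u)|$. If $e(s)\le\epsilon^2$, then $\nu'(s)=0$ by the claim. For almost every other $s$, we have $|\nu'(s)|\le6\sqrt{e(s)}\le6e(s)/\epsilon$. The function $\nu$ has the same limit on the two sides of a breaking. So its total variation is at most $6E_0/\epsilon$. Together with \eqref{entry}, this shows that on the whole middle part
  \[
    \overline\rho\le R_1=C_2(1+E_0)+6E_0/\epsilon+1.
  \]
  By \eqref{exit}, we get $\rho(p_1)\le R_2=R_1+C_2(1+E_0)$. This also holds if the middle part is empty.

  Finally, we put $R_0=R_2+c_f+\ell$. Each breaking orbit contains a point with $\rho\le R_1$, and has length at most $\|H\|+2$. So it lies in $B_{R_0}(\widehat a)$. Along a descending trajectory from $p_1$, the $M$-component moves by at most $c_f$ and $|w|$ does not increase. So this trajectory stays in $B_{R_0}(\widehat a)$ too.
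\end{proof}

\section{Arnold inequalities}\label{Inequalities}

In this section, we deduce the results stated in Section \ref{Introduction}. We keep the notation of Section \ref{Confinement}. The descending manifolds of $f$ form a CW decomposition of $M$ whose cellular chain complex is the Morse complex \cite{La}. The closure of each cell is a subcomplex of diameter at most $2c_f$.

\begin{proof}[Proof of Theorem \ref{local}]
  Let $\theta$ and $R_0$ be as in Proposition \ref{confinement}, and put $R=R_0+4c_f+1$. Let $Y'$ be the union of the closures of the cells that meet $Y$. Let $Y''$ be obtained in the same way from the closure of $B_{R_0}(Y')$. These are finite subcomplexes, and $Y\subset Y'\subset Y''\subset B_R(Y)$. Let $r$ be the rank of $H_*(Y';\F)\to H_*(Y'';\F)$. It suffices to find $r$ fixed points in $Y''$.

  Choose a relatively compact open set $U$ which contains $Y''$ and $B_{R_0+\ell}(Y')$, and has no critical point of $f$ on its boundary. By Theorem \ref{embedding}, there are $k$ and a closed symplectic manifold $X$ containing $B_1(U)\times B^{2k}(R_0+\ell+1)$. Let $W_0$ be the closure of $U\times B^{2k}(R_0+\ell)$. We extend the almost complex structure and the Morse data of $\widehat M$ from a neighborhood of $W_0$ to $X$. The gradient trajectories between critical points that stay in $W_0$ are trajectories of $f$ in $M\times0$, and are transversally cut out. So a generic choice of the metric outside $W_0$ is Morse-Smale. Let $K$ be $\widehat H$ multiplied by a cut-off function with values in $[0,1]$, equal to $1$ near $W_0$. These data are standard to radius $R_0$ at each of the finitely many critical points $a\in Y'$.

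  We now perturb as in Theorem \ref{PSS}, so slightly that Proposition \ref{confinement} applies to all these $a$. Let $\mathcal V_0\subset\mathcal V$ be spanned by the orbits contained in $B_{R_0}(Y'\times0)$, and let $\Pi\colon\mathcal V\to\mathcal V_0$ be the coordinate projection. The fixed points of $\widehat\varphi_1$ in the closure of this set are nondegenerate and lie in $Y''\times0$. Hence, for a small enough perturbation,
  \begin{equation}
    \label{count}
    \dim\mathcal V_0\le\sharp(\Fix(\varphi_H)\cap Y'').
  \end{equation}

  The map $a\mapsto\widehat a$ identifies $C_*(Y'';\F)\otimes\Lambda$ with a subcomplex of $\mathcal C$. Choose cellular cycles $z_1,\ldots,z_r$ of $Y'$ and cocycles $\alpha_1,\ldots,\alpha_r$ of $Y''$, with coefficients in $\F$, such that $\alpha_i(z_j)=\delta_{ij}$. Extend each $\alpha_i$ to a $\Lambda$-linear function on $\mathcal C$ that vanishes on the other critical points. By Proposition \ref{confinement} and Theorem \ref{PSS}(2), the orbits outside $\mathcal V_0$ contribute only positive exponents to $\Psi\Phi(z_j)$. Since $\partial z_j=0$, we get
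  \[
    \Psi\Pi\Phi(z_j)=z_j+\partial h(z_j)+O(T^{>0}).
  \]
  By Proposition \ref{confinement} and Theorem \ref{PSS}(1), the terms of $h(z_j)$ with exponent at most $0$ lie in $C_*(Y'';\F)\otimes\Lambda$. So $\alpha_i$ vanishes on their boundary. The differential $\partial$ does not change exponents, and we obtain
  \[
    \alpha_i(\Psi\Pi\Phi(z_j))=\delta_{ij}+O(T^{>0}).
  \]
  The determinant of this $r\times r$ matrix is $1+O(T^{>0})$, and so is non-zero. As the matrix factors through $\mathcal V_0$, we have $r\le\dim\mathcal V_0$. By \eqref{count}, this proves the inequality. The last assertion is the case where $Y$ is a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Arnold}]
  The function $\fix(\varphi_H)$ is bounded by Lemma \ref{structure}. By Proposition \ref{folding}, it is enough to prove the inequality for bounded $H$. Let $R$ be as in Theorem \ref{local}, and choose a finite set $S\subset G$ containing $1$ with $B_R(\overline D)\subset SD$. The kernel of
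  \[
    H_*(F_i\overline D;\F)\to H_*(F_iS\overline D;\F)
  \]
  has dimension at most the number of simplices in $F_iS\overline D$ outside $F_i\overline D$. This number is at most $C\,\sharp(F_iS\setminus F_i)$. Applying Theorem \ref{local} to $Y=gF_i\overline D$, we get
  \[
    \sum_{g'\in F_iS}\fix(\varphi_H)(gg')\ge\dim H_*(F_i\overline D;\F)-C\,\sharp(F_iS\setminus F_i)
  \]
  for every $g\in G$. We apply $\mu$ in the variable $g$. By invariance, the left side becomes $\sharp(F_iS)\,\mu(\fix(\varphi_H))$. Since $\sharp(F_iS)/\sharp F_i\to1$, dividing by $\sharp F_i$ and letting $i\to\infty$ gives $\mu(\fix(\varphi_H))\ge b(M;\F)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tame}]
  Suppose that $d(x,\varphi_H(x))\ge\eta>0$ outside a compact set $Y$. Then $\reg_{\varphi_H}\ge\eta$ there. Lemma \ref{perturbation} gives a Hamiltonian $H'$ with bounded derivatives, bounded if $H$ is, such that $\varphi_{H'}$ is uniformly nondegenerate and has no fixed point outside $B_c(Y)$. By Lemma \ref{structure}, it has finitely many fixed points. In case (1), the group $G$ is infinite, so every invariant mean vanishes on $\fix(\varphi_{H'})$. This contradicts Theorem \ref{Arnold}. In case (2), some ball of radius $R$ contains no fixed point, which contradicts Theorem \ref{local}. This proves the first assertion. The second follows, because a tame map with finitely many fixed points has displacement bounded away from zero outside a compact set.
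\end{proof}

\end{document}
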